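\documentclass[a4paper,reqno]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\caA}{{\mathcal A}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}

\title[Local perturbations perturb exponentially locally]{A Short Proof that
Local Perturbations Perturb Exponentially Locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Roeck and Sch\"utz showed that, under a local perturbation which keeps a
spectral gap open, the eigenvectors in the gapped sector of a quantum spin
system are transformed by bounded local operators, up to an exponentially small
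error. We give a short proof of their theorem. It follows a single number along
the perturbation, the weight of a distant projection in the sector, and then
obtains the local operators from one matrix factorization. It needs no spectral
flow, no localization of operators and no iteration. The decay rate includes the
endpoint of the original range, and the operators have norm at most $\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a quantum spin system whose Hamiltonian is deformed
inside a bounded region $K$, while a group of $D$ eigenvalues stays separated
from the remaining spectrum. The principle that ``local perturbations perturb
locally'' says that the corresponding eigenvectors change only near $K$. It was
proved with sub-exponential accuracy in \cite{BMNS}. De Roeck and Sch\"utz
\cite[Theorem 3.2]{DS} reached exponential accuracy: the new eigenvectors are
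obtained from the old ones by bounded operators acting within distance $l$ of
$K$, with an error $O(\e^{-\mu' l})$ for every $\mu'<1/\xi$. The length $\xi$ is
defined in \eqref{eq:xi} below.

The known routes to this theorem build the local operators out of the dynamics.
Following \cite{HMNS}, the proof in \cite{DS} approximates the sector projection
by Gaussian time integrals, expands these in Dyson series, localizes the result
by a partial trace, and iterates over short pieces of the path. A shorter route
can be assembled from quasi-adiabatic continuation with a Gaussian filter
\cite{H,HW}, recently analyzed in \cite{BDFW}, and the localization step of
\cite{BMNS}. There one constructs an approximate generator for the motion of the
sector, replaces it by a local one, solves the resulting operator differential
equation, and compares the solution with the true sector projection.

Here the dynamics enters only through a scalar estimate. Let $P(s)$ be the sector
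projection along the path, let $Q$ be an orthogonal projection supported at
distance more than $l$ from $K$, and put $q(s)=\tr(P(s)Q)$. We show that
\begin{equation}\label{eq:intro}
 \abs{\dot q}\leq \text{(const.)}\,\e^{-l/\xi}\sqrt q
\end{equation}
Integrating this inequality for one well chosen $Q$ gives an inequality between
two positive matrices, and the local operators are read off by factorizing it.
These two steps are Proposition \ref{prop:main} and Theorem \ref{thm:main} in
Section \ref{sec:result}. Beyond elementary perturbation theory, the only result
we quote is the Lieb--Robinson bound. The operators come from the reduced states
and need not be unitary, whereas a flow produces unitaries. The theorem of
\cite{DS} does not assert unitarity either.

The scalar estimate is closest to work of Wang, Foss-Feig and Hazzard
\cite{WFH}, who bound the derivative of a ground state expectation value by a
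Gaussian time average. Wang and Hazzard \cite{WH} improve the rate and treat
degenerate ground states. Their bounds have no factor $\sqrt q$. Uhlmann's
theorem \cite{U} turns such bounds into statements about vectors, but it halves
the rate, and the outcome falls short of $1/\xi$ when the gap is large. The
factor $\sqrt q$ prevents this loss, and it follows simply from $Q^2=Q$. Our
choice of Gaussian is that of \cite{DS}. The factorization is Douglas' lemma
\cite{D}, and the preceding passage to a positive part is familiar from the work
of Datta and Renner on smooth entropies \cite{DR}. Both arguments are given in
full. What is new, to our knowledge, is the reduction of the theorem to
\eqref{eq:intro}.

\section{Setup}

We work in the setting of \cite{DS}. Each vertex $x$ of a graph $\Gamma$, with
graph distance $d$, carries a finite dimensional Hilbert space $\caH_x$. For
finite $X\subset\Gamma$, let $\caA_X$ be the algebra of operators on
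$\caH_X:=\bigotimes_{x\in X}\caH_x$, embedded in the larger algebras as usual.
An interaction $\Phi$ assigns a self-adjoint $\Phi(X)\in\caA_X$ to every finite
$X$, and the Hamiltonian in a finite volume $\Lambda$ is
$H^\Phi_\Lambda:=\sum_{X\subset\Lambda}\Phi(X)$. We write $\norm{\cdot}$ for
vector and operator norms and $\norm{A}_2:=(\tr A^*A)^{1/2}$ for the
Hilbert--Schmidt norm.

\subsection{Lieb--Robinson Bounds}

Fix $\mu>0$ and a non-increasing function $F_0:[0,\infty)\to(0,\infty)$, and put
$F_\mu(r):=\e^{-\mu r}F_0(r)$. We assume that the quantities
\begin{gather*}
 \norm{F_0}:=\sup_x\sum_y F_0(d(x,y)),\qquad
 C_\mu:=\sup_{x,y}\sum_z\frac{F_\mu(d(x,z))F_\mu(d(z,y))}{F_\mu(d(x,y))},\\
 \norm{\Phi}'_\mu:=\sup_{x,y}\sum_{X\ni x,y,\ \abs X>1}
 \frac{\norm{\Phi(X)}}{F_\mu(d(x,y))}
\end{gather*}
are finite. The Lieb--Robinson velocity is $v:=2C_\mu\norm{\Phi}'_\mu/\mu$. We
use the propagation bound of \cite{LR} in the following form.

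\begin{theorem}[{\cite[Theorem 2.3]{NS}}]\label{thm:LR}
Let $H$ be the sum of $H_\Lambda^\Phi$ and arbitrary self-adjoint single-site
terms, and let $\tau_t(A):=\e^{itH}A\e^{-itH}$. If $X,Y\subset\Lambda$ are
disjoint, $A\in\caA_X$ and $B\in\caA_Y$, then for all real $t$
\begin{equation}
 \norm{[\tau_t(A),B]}\leq\frac{2\norm A\norm B}{C_\mu}
 \bigl(\e^{\mu v\abs t}-1\bigr)\sum_{x\in X}\sum_{y\in Y}F_\mu(d(x,y))
\end{equation}
\end{theorem}

The double sum is at most $\abs X\,\norm{F_0}\,\e^{-\mu d(X,Y)}$.

\subsection{Gapped Sectors and Local Perturbations}

Let $K\subset\Lambda$ and $K_l:=\{x\in\Lambda;\ d(x,K)\leq l\}$. We consider the
path
\begin{equation}
 H(s):=H_\Lambda^\Phi+W(s),\qquad s\in[0,1]
\end{equation}
where $W(s)$ is a sum of self-adjoint single-site terms at the sites of $K$. It
is continuously differentiable, with $\norm{\dot W(s)}\leq C_W$. A dot always
denotes the derivative in $s$.

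The \emph{gap assumption} is that the spectrum of $H(s)$ splits into two parts,
$\sigma_{\mathrm{in}}(s)$ and $\sigma_{\mathrm{out}}(s)$, at distance at least
$g>0$. The spectral projection $P(s)$ of $\sigma_{\mathrm{in}}(s)$ has rank $D$.
As in \cite{BMNS,DS}, the same sector is followed along the whole path, that is,
$P(s)$ is continuous in $s$. It is then locally a resolvent integral over a fixed
contour, and hence continuously differentiable \cite[Chapter II]{K}. We let
$\psi_1(s),\dots,\psi_D(s)$ be any orthonormal basis of its range, for instance
one of eigenvectors. No bound on the width of $\sigma_{\mathrm{in}}(s)$ is needed.

Our estimates are expressed through
\begin{equation}\label{eq:xi}
 \xi:=\frac1\mu+\frac{2v}{g},\qquad
 \kappa:=\frac{2\abs K\,\norm{F_0}}{\mu v\,C_\mu},\qquad
 \varepsilon_l:=C_W\sqrt D\,\Bigl(\frac3g+\kappa\Bigr)\e^{-l/\xi}
\end{equation}
none of which depends on $\Lambda$. If $v=0$, the commutator in Theorem
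\ref{thm:LR} vanishes and we set $\kappa:=0$.

\section{Main Result}\label{sec:result}

\subsection{Testing with Distant Projections}

Operators supported in $K_l$ commute with every projection $Q$ supported outside
$K_l$. If bounded operators of this kind carry the old sector to the new one, then
$QP(1)$ must therefore be small whenever $QP(0)$ is. We first prove this necessary
condition, and then show that it is sufficient.

\begin{proposition}\label{prop:main}
For every $l>0$ and every orthogonal projection $Q\in\caA_{\Lambda\setminus K_l}$,
\begin{equation}\label{eq:prop}
 \bigl\lvert\,\norm{QP(1)}_2-\norm{QP(0)}_2\bigr\rvert\leq\varepsilon_l
\end{equation}
\end{proposition}

\begin{proof}
Put $q(s):=\tr(P(s)Q)=\norm{QP(s)}_2^2$. It suffices to show that
$\abs{\dot q}\leq2\varepsilon_l\sqrt q$. Indeed, $\sqrt{q+\delta}$ then has
derivative at most $\varepsilon_l$ in modulus for every $\delta>0$, and
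\eqref{eq:prop} follows as $\delta\to0$. So we fix $s$, let $\tau_t$ be the
evolution generated by $H=H(s)$, and set
\begin{equation}
 f(t):=\tr\bigl(\tau_t(\dot P)\,Q\bigr),\qquad\text{so that}\quad f(0)=\dot q
\end{equation}
We will see that $f$ has no low frequencies and yet is almost constant for a long
time, which forces $f(0)$ to be small. Both facts come from differentiating
$P^2=P$ and $[H,P]=0$:
\begin{equation}\label{eq:Pdot}
 \dot P=P\dot P+\dot PP,\qquad [H,\dot P]=[P,\dot W]
\end{equation}

Take matrix elements in an orthonormal eigenbasis of $H$, with eigenvalues $E_a$.
By the first identity, $\dot P$ only connects $\sigma_{\mathrm{in}}$ with
$\sigma_{\mathrm{out}}$. The second identity determines these entries, and we get
\begin{equation}\label{eq:freq}
 f(t)=2\operatorname{Re}\sum_{a:\,E_a\in\sigma_{\mathrm{in}}}\
 \sum_{b:\,E_b\in\sigma_{\mathrm{out}}}
 \frac{\dot W_{ab}\,Q_{ba}}{E_a-E_b}\,\e^{it(E_a-E_b)}
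\end{equation}
All frequencies have modulus at least $g$. By Cauchy--Schwarz, the moduli of the
coefficients, including the factor $2$, add up to at most
$2\norm{P\dot W}_2\norm{QP}_2/g\leq M/g$, where $M:=2C_W\sqrt{Dq}$. In particular
$\abs f\leq M/g$.

The second identity in \eqref{eq:Pdot} also gives $f'(t)=i\tr(PB)$ with
$B:=[\tau_t(\dot W),Q]$. Since $Q^2=Q$, we have $B=BQ+QB$, and so
\begin{equation}
 \abs{f'(t)}\leq\abs{\tr(PB\,QP)}+\abs{\tr(PQ\,BP)}\leq2\sqrt{Dq}\,\norm B
\end{equation}
Theorem \ref{thm:LR} gives
$\norm B\leq C_W\kappa\,\mu v\,\e^{-\mu(l-v\abs t)}$. Hence, for any $T>0$,
\begin{equation}\label{eq:flat}
 \abs{f(t)-f(0)}\leq M\kappa\,\e^{-\mu(l-vT)}\qquad\text{if }\abs t\leq T
\end{equation}

Let $\gamma(t)\propto\e^{-gt^2/2T}$ be the centered Gaussian probability density
of variance $T/g$. Its Fourier transform $\e^{-T\omega^2/2g}$ is at most
$\e^{-gT/2}$ for $\abs\omega\geq g$. Its mass outside $[-T,T]$ is also at most
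$\e^{-gT/2}$, because $\gamma(T+u)\leq\e^{-gT/2}\gamma(u)$ for $u\geq0$. Using
\eqref{eq:freq} and \eqref{eq:flat}, we find
\begin{equation}
\begin{split}
 \abs{f(0)}&\leq\Bigl\lvert\int\dd t\,\gamma(t)f(t)\Bigr\rvert
 +\int\dd t\,\gamma(t)\,\abs{f(t)-f(0)}\\
 &\leq\frac Mg\,\e^{-gT/2}+\frac{2M}g\,\e^{-gT/2}+M\kappa\,\e^{-\mu(l-vT)}
\end{split}
\end{equation}
For $T=2l/(g\xi)$ we have $gT/2=\mu(l-vT)=l/\xi$, and the last line equals
$2\varepsilon_l\sqrt q$.
\end{proof}

\subsection{From Projections to Local Operators}

The rest is linear algebra.

\begin{theorem}\label{thm:main}
For every $l>0$ there are operators $L_{ij}^l\in\caA_{K_l}$, $i,j=1,\dots,D$,
with $\norm{L^l_{ij}}\leq\sqrt2$, such that
\begin{equation}\label{eq:main}
 \sum_i\Bigl\lVert\psi_i(1)-\sum_jL^l_{ij}\,\psi_j(0)\Bigr\rVert^2
 \leq2\varepsilon_l^2
\end{equation}
\end{theorem}

\begin{proof}
Fix orthonormal bases of $\caH_{K_l}$ and $\caH_{\Lambda\setminus K_l}$. Write
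each $\psi_j(s)$ as its matrix of coefficients, with the first basis labeling
rows and the second labeling columns, and stack these $D$ matrices vertically to
form a matrix $\Psi_s$. Operators in $\caA_{K_l}$ then act by multiplication from
the left, so the left hand side of \eqref{eq:main} is
$\norm{\Psi_1-L\Psi_0}_2^2$, where $L$ is the block matrix $(L^l_{ij})$.
Operators in $\caA_{\Lambda\setminus K_l}$ act from the right by their transposes,
so $\norm{QP(s)}_2=\norm{\Psi_sQ^{\mathsf T}}_2$.

Let $\Delta$ be the positive part of the Hermitian matrix
$\Psi_1^*\Psi_1-2\Psi_0^*\Psi_0$, and choose $Q$ so that $Q^{\mathsf T}$ is the
orthogonal projection onto the range of $\Delta$. Then $Q$ is an orthogonal
projection too. Proposition \ref{prop:main} and $(a+b)^2\leq2a^2+2b^2$ give
\begin{equation}
 \tr\Delta=\norm{QP(1)}_2^2-2\norm{QP(0)}_2^2\leq2\varepsilon_l^2
\end{equation}
Moreover $\Psi_1^*\Psi_1\leq2\Psi_0^*\Psi_0+\Delta$, which means that
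\begin{equation}
 \norm{\Psi_1z}^2\leq\norm{\sqrt2\,\Psi_0z}^2+\norm{\Delta^{1/2}z}^2
\end{equation}
for every column vector $z$. Hence
$(\sqrt2\,\Psi_0z,\,\Delta^{1/2}z)\mapsto\Psi_1z$ is a well-defined linear
contraction. Extend it by zero on the orthogonal complement of its domain, and
write it as $(x,y)\mapsto Z_0x+Z_1y$. We obtain
\begin{equation}
 \Psi_1=\sqrt2\,Z_0\Psi_0+Z_1\Delta^{1/2},\qquad\norm{Z_0},\norm{Z_1}\leq1
\end{equation}
Take $L:=\sqrt2\,Z_0$. Its blocks have norm at most $\sqrt2$, and
$\norm{\Psi_1-L\Psi_0}_2^2\leq\tr\Delta\leq2\varepsilon_l^2$.
\end{proof}

This contains \cite[Theorem 3.2]{DS}. With the volume independent constant
\begin{equation}
 C:=\sqrt2\,\max\bigl\{1,\ C_W\sqrt D\,(3/g+\kappa)\bigr\}
\end{equation}
we have $\norm{L^l_{ij}}\leq C$ and
$\norm{\psi_i(1)-\sum_jL^l_{ij}\psi_j(0)}\leq C\e^{-\mu'l}$ for all $i,j$, all
$l>0$ and all $\mu'\leq1/\xi$. The endpoint $\mu'=1/\xi$ is now allowed, and the
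error is linear in the strength $C_W$ of the perturbation.

\section{Applications}

Proposition \ref{prop:main} can also be used on its own. Let
$\omega_s:=D^{-1}\tr(P(s)\,\cdot\,)$ be the sector average. Since
$\norm{QP(s)}_2\leq\sqrt D$, the bound \eqref{eq:prop} gives
\begin{equation}
 \abs{\omega_1(A)-\omega_0(A)}\leq2C_W\Bigl(\frac3g+\kappa\Bigr)\e^{-l/\xi}
\end{equation}
for every orthogonal projection $A\in\caA_{\Lambda\setminus K_l}$, and by
convexity for every $0\leq A\leq1$ in that algebra. This is the principle for
expectation values, as in \cite{WFH,WH,BDFW}.

For an event that cannot occur in the unperturbed sector, the rate doubles. If
$QP(0)=0$, then \eqref{eq:prop} shows that $(\psi,Q\psi)\leq\varepsilon_l^2$ for
every unit vector $\psi$ in the perturbed sector. For the ground state sector of
a frustration-free model, this bounds the probability of finding any excitation
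at all of the interaction terms supported outside $K_l$, however large the volume.

\end{document}
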